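\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\po}{{\mathbf P^1}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\case}[1]{\medskip\noindent\framebox{{\bf Case:} #1}\par\smallskip}
\newcommand{\step}[1]{\medskip\framebox{\sc Step #1.}\ }

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Algebraic specializations of generalized Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field. Hajir and Wong proved that for $n\ge10$ the generalized Laguerre polynomial $L_n^{(\alpha)}(x)$ has Galois group $S_n$ for all but finitely many $\alpha\in K$. We let $\alpha$ run over all algebraic numbers of degree at most $d$ over $K$, and study the Galois group over $K(\alpha)$. With finitely many exceptions, this group contains $A_n$ if $n\ge7$ and $d<[n/2]$; the bound on $d$ is optimal. For large $n$ we also find the optimal range of $d$ in which the group is $S_n$. For arbitrary $n$ and $d$ its index in $S_n$ is $O(d\log\log 16d)$ with an absolute constant, again with finitely many exceptions. This is optimal up to the double logarithm.
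\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field, and for $n\ge2$ let
$$
L_n^{(t)}(x)=\sum_{j=0}^n(-x)^j\binom nj\prod_{k=j+1}^n(t+k)
$$
be the generalized Laguerre polynomial. Schur \cite{schur} found its discriminant,
\begin{equation}\label{disc}
\prod_{k=2}^n k^k(t+k)^{k-1}.
\end{equation}
For an algebraic number $\alpha\notin\{-2,\dots,-n\}$, write $G_\alpha\subset S_n$ for the Galois group of $L_n^{(\alpha)}(x)$ over $K(\alpha)$. Much of the literature, such as the theorem of Filaseta and Lam \cite{fl}, concerns a fixed rational $\alpha$ and growing $n$. Hajir and Wong \cite[Thm.~1]{hw} fixed $n$ instead. They proved that for all but finitely many $\alpha\in K$, the group $G_\alpha$ contains $A_n$ if $n\ge5$ and equals $S_n$ if $n\ge10$. See \cite{chs}, \cite{mn} for results of this kind on other families.

This theorem gives one finite exceptional set for each field. We ask whether the union of these sets over all extensions of $K$ of degree at most $d$ is still finite. Kadets and Neftin \cite{kn} recently studied this question for general covers of $\po$. Suppose a cover has degree $\ell$, genus at most $\ell/3$, group $S_\ell$ and $b\ge26$ branch points. They show that the Galois group contains $A_\ell$ above all but finitely many points of degree $d\le\min\{b/16,(\ell-4)/3\}$, once the images of the degree $d$ points of the cover are set aside. Without the hypothesis on the genus, they restrict the possible groups for $d<3b/28$. The Laguerre cover has $b=\ell=n$ and genus $[(n-2)^2/4]$, so the first of these results does not apply to it. A theorem of Vojta \cite{vojta} excludes linear factors for $d$ up to about $n/4$.

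In this paper we determine the exact ranges, and we bound the index of $G_\alpha$ beyond them. Put
$$
d_n=\begin{cases}[(n-2)/4]-1&\text{if } n\equiv0,1\pmod 8,\\ [(n-2)/4]&\text{otherwise.}\end{cases}
$$

\begin{thm}\label{main}
There are absolute constants $n_0$ and $C$ with the following property. Let $K$ be a number field, and fix $n\ge2$ and $d\ge1$. Then the following hold for all but finitely many algebraic $\alpha$ with $[K(\alpha):K]\le d$.

{\rm(a)} If $n\ge7$ and $d<[n/2]$, then $L_n^{(\alpha)}(x)$ is irreducible over $K(\alpha)$ and $G_\alpha\supset A_n$.

{\rm(b)} If $n\ge8d+2$, or if $n\ge n_0$ and $d<d_n$, then $G_\alpha=S_n$.

{\rm(c)} In all cases,
$$[S_n:G_\alpha]\le C\,d\log\log(16d).$$
If $L_n^{(\alpha)}(x)$ has a factor of degree $j\ge1$ over $K(\alpha)$, then $\binom nj\le C\,d\log(2j)$.
\end{thm}

\begin{remark}
The bounds $[n/2]$ and $d_n$ cannot be improved (Proposition \ref{sharp}). The conclusion of (a) fails at $d=[n/2]$ for every $K$, and that of (b) fails at $d=d_n$ for suitable $K$. Factors of degree $j$ occur infinitely often once $d\ge\frac12\binom nj$, so (c) is optimal apart from the logarithmic factors. We have not been able to remove those factors. Since \cite{hw} covers $d=1$, the only pair with $n\ge5$ for which the conclusion of (a) remains undecided is $(n,d)=(6,2)$. We have not computed $n_0$, and our proof does not bound the exceptional $\alpha$.
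\end{remark}

Section \ref{sec:spec} reduces the theorem to questions about the quotients of the Galois closure of the Laguerre cover. In section \ref{sec:lag} we construct differentials on this closure, indexed by trees, which vanish to high order at infinity. They yield (a) in section \ref{sec:max}. For (b), we show in section \ref{sec:disc} that the Jacobian of $v^2=(s-1)\cdots(s-r)$ has at most two simple factors when $r$ is large. For (c), we show in section \ref{sec:gon} that the gonality of the quotients is almost proportional to their degree over the $t$-line. The pieces are assembled in section \ref{sec:proof}.

\section{Algebraic specializations}\label{sec:spec}

We regard all number fields as subfields of $\C$. Let $x_1,\dots,x_n$ be the roots of $L_n^{(t)}(x)$ over $\Q(t)$, and let $X$ be the smooth projective curve with function field $\Q(t,x_1,\dots,x_n)$. It is a geometrically connected $S_n$-cover of the $t$-line (see \cite{hw}, or Lemma \ref{local} below). Applying transpositions, we see that for constants $c_a$,
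\begin{equation}\label{lin}
\textstyle\sum_a c_ax_a\in\C(t)\quad\Longrightarrow\quad c_1=\dots=c_n.
\end{equation}

For $H\subset S_n$ put $X_H=X/H$, viewed over $K$. Call a closed point $P$ of $X_H$ \emph{good} if $t(P)\ne\infty$ and $K(P)=K(t(P))$. The function $t$ takes distinct values at the geometric points of a good point. If $G_\alpha$ is conjugate to a subgroup of $H$, then $X_H$ has a good point above $\alpha$, of degree $[K(\alpha):K]$.

We write $\gon$ for gonality over $\C$. The following result is due to Abramovich and Harris \cite{ah} and Frey \cite{frey}.

\begin{prop}\label{frey}
If a smooth, projective, geometrically connected curve $Y/K$ has infinitely many closed points of degree at most $d$, then $\gon Y\le2d$. \qed
\end{prop}

The factor $2$ is too costly for (a) and (b), so we return to the argument behind this proposition. Let $Y$ be as above, with Jacobian $J$. Let $\Sigma$ be an infinite set of closed points of degree exactly $d$, and let $S$ be a positive-dimensional irreducible component of its Zariski closure in $\Sym^dY_\C$.

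\begin{lem}\label{move}
The Abel--Jacobi map sends $S$ onto a translate of an abelian subvariety $A\subset J$, possibly zero. There are holomorphic maps $P_1(z),\dots,P_d(z)$ from a disc to $Y(\C)$, not all constant, such that $\sum P_i(0)\in\Sigma$, $\sum P_i(z)\in S$, and
$$c(\omega):=\sum_{i=1}^d P_i^*\omega/dz$$
is independent of $z$ for every holomorphic differential $\omega$ on $Y$.
\end{lem}

\begin{proof}
Fix $Z_0\in\Sigma$ and map $Z$ to $[Z-Z_0]$. The set $\Sigma\cap S$ is dense in $S$ and maps into the finitely generated group $J(K)$. By Faltings \cite{faltings}, an irreducible subvariety of $J$ in which the points of such a group are dense is a translate of an abelian subvariety. Choose a point of $\Sigma\cap S$ at which $S$ is smooth and the map to this translate is a submersion. Through it passes a non-constant holomorphic arc in $S$ whose image is linear in $z$, in flat coordinates on $J$. The divisor at $z=0$ is reduced, so the arc lifts to $Y^d$.
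\end{proof}

Fix such maps $P_i$. We say that a $d$-dimensional space $V\ni1$ of rational functions on $Y_\C$ \emph{interpolates} if, for some $z$, evaluation at the points $P_i(z)$ defines an isomorphism $V\to\C^d$. Let $U_V$ be the space of differentials $\omega$ such that every element of $V\omega$ is holomorphic.

\begin{lem}\label{crit}
If $V$ interpolates, then no non-zero $\omega\in U_V$ satisfies $c(V\omega)=0$. In particular $\dim U_V\le d$.
\end{lem}

\begin{proof}
Evaluation is an isomorphism for $z$ in an open set. There $c(V\omega)=0$ forces $P_i^*\omega=0$ for every $i$. Some $P_i$ is non-constant, so $\omega=0$.
\end{proof}

\section{Generalized Laguerre polynomials}\label{sec:lag}

\subsection{The branch points}
By (\ref{disc}), the cover $X\to\po$ is unramified outside $-2,\dots,-n,\infty$. The cycle types at the finite branch points were found in \cite{hw}. We also need to know that these cycles are nested. This comes from the classical behavior of the real zeros, cf.~\cite[\S6.73]{szego}.

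\begin{lem}\label{local}
{\rm(a)} Let $1\le k\le n$. A point of $X$ above $-k$ has ramification index $k$, and exactly $k$ of the $x_a$ vanish there. Inertia permutes these cyclically and fixes the others. For $a\neq b$, the difference $x_a-x_b$ has a simple zero if both roots vanish, and is a unit otherwise.

{\rm(b)} A point above $\infty$ has ramification index $2$. There $x_a-t$ has at most a simple pole, and $x_a-x_b$ has a simple pole for $a\ne b$. If $n$ is even, every $x_a-t$ has a pole and inertia fixes no root.

{\rm(c)} The roots, as holomorphic functions on the upper half plane, can be numbered $\rho_1(t),\dots,\rho_n(t)$ so that for every $k$ those vanishing at $-k$ are $\rho_1,\dots,\rho_k$. In particular the geometric monodromy group is $S_n$.
\end{lem}

\begin{proof}
We have $L_n^{(-k)}(x)=(-x)^kL_{n-k}^{(k)}(x)$, and by orthogonality the last factor has simple positive roots. The coefficients of $x^j$ in $L_n^{(t)}(x)$ with $j<k$ have simple zeros at $t=-k$. So the $k$ small roots satisfy
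\begin{equation}\label{small}
\binom nk x^k\sim-\prod_{i=1}^k(-t-i)\qquad(t\to-k),
\end{equation}
which gives (a).

Next, $L_n^{(t)}(x)/n!$ is the coefficient of $z^n$ in $e^{-xz}(1+z)^{t+n}$. Put $t=\tau^{-2}$ and $x=t+h/\tau$. As $\tau\to0$, the polynomial $\tau^nL_n^{(t)}(x)/n!$ tends to the coefficient of $z^n$ in $e^{-hz-z^2/2}$, a Hermite polynomial in $h$. Its roots $h_a$ are distinct, and non-zero for even $n$. Thus $x_a=t+h_a/\tau+O(1)$, which gives (b).

The branches extend continuously to the real axis. Let $1\le k<n$ and suppose $\rho(-k-1)\ne0$. Then $\rho(-k-1)$ is a simple positive root. For $-k-1<t<-k$ the polynomial is real with simple non-zero roots, so $\rho(t)$ stays real and positive. The right side of (\ref{small}) is negative there, whence $\rho(-k)\ne0$. This gives the numbering in (c). Cycles with supports $\{1,\dots,k\}$, $2\le k\le n$, generate $S_n$.
\end{proof}

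\subsection{Differentials attached to trees}
For a graph $T$ put
$$w_T=\prod_{\{a<b\}\text{ an edge of }T}(x_a-x_b)^{-1}.$$
Let $W\subset\C(X)$ be the $\C$-span of the $w_T$, as $T$ runs over the trees with vertex set $\{1,\dots,n\}$. Say that a function on $X$ has \emph{weight at most $e$} if its poles lie above $\infty$ and have order at most $e$. Thus $t$ has weight $2$ and $x_a-t$ has weight $1$.

\begin{prop}\label{tree}
{\rm(a)} If $w\in W$ and $R$ has weight at most $n-4$, then $Rw\,dt$ is holomorphic on $X$.

{\rm(b)} For $H\subset S_n$, the dimension of $W^H$ is the number of orbits of length $n$ of an $n$-cycle on $S_n/H$.
\end{prop}

\begin{proof}
A tree has at most $k-1$ edges within a set of $k$ vertices. So above $-k$ the pole of $w_T$ has order at most $k-1$, which is the order of vanishing of $dt$. Above $\infty$, the function $w_T$ has a zero of order $n-1$ and $dt$ has a triple pole. This proves (a).

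Suppose for a moment that the $x_a$ are independent variables. Multiplication by $d(x_1-x_n)\wedge\dots\wedge d(x_{n-1}-x_n)$, on which $S_n$ acts by the sign, takes $w_T$ to $\pm\bigwedge d\log(x_a-x_b)$. By Arnold \cite{arnold}, the span of these forms is $H^{n-1}$ of the space of $n$ distinct ordered points of $\C$. This representation is $\mathrm{sgn}\otimes\mathrm{Ind}\,\chi$, where $\chi$ is a faithful character of the group generated by an $n$-cycle \cite{ls}. So the $w_T$ span a copy of $\mathrm{Ind}\,\chi$, of dimension $(n-1)!$. By Frobenius reciprocity, (b) follows if no new linear relations appear when the $x_a$ are the Laguerre roots.

This is an instance of the completeness of the Bethe ansatz (cf.~\cite{var}), and we prove it directly. Put $x_0=0$, and let $M\subset\C(X)$ be the $\C(t)$-span of the $w_T$ for trees on $\{0,\dots,n\}$. Laguerre's equation $xy''+(t+1-x)y'+ny=0$ gives the relations of Stieltjes,
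$$\frac{t+1}{x_a}+\sum_{b\ne0,a}\frac2{x_a-x_b}=1\qquad(1\le a\le n).$$
Delete an edge $e$ from $T$, and let $B$ be the component not containing $0$. Summing over $a\in B$ gives
$$\#B=\sum_{a\in B}\frac{t+1}{x_a-x_0}+\sum_{a\in B,\ b\notin B\cup\{0\}}\frac2{x_a-x_b}.$$
Multiplying by $w_{T-e}$, we get $w_{T-e}\in M$. Every $x_a$ is a signed sum of differences along edges of $T$, so $x_aM\subset M$. Thus $M$ is a non-zero ideal of the field $\C(t)[x_1,\dots,x_n]$, and has dimension $n!$. This is also the dimension of the span in independent variables. Hence trees on $\{0,\dots,n\}$ acquire no new relations. Attaching the edge $\{0,1\}$, we get the same for trees on $\{1,\dots,n\}$.
\end{proof}

\section{Maximal subgroups}\label{sec:max}

\begin{prop}\label{max}
Suppose $n\ge7$ and $n\ge2d+2$. If $H\not\supset A_n$, then $X_H$ has only finitely many good points of degree $d$.
\end{prop}

\begin{proof}
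Good points remain good, of the same degree, when $H$ is enlarged. So we may assume that $H$ is $S_j\times S_{n-j}$ with $1\le j\le n/2$, or $S_a\wr S_b$ with $ab=n$ and $a,b\ge2$, or a primitive group. Suppose $\Sigma$ is an infinite set of good points of degree $d$, and apply Lemma \ref{move}. The space $V_0=\langle1,t,\dots,t^{d-1}\rangle$ interpolates, and has weight at most $2d-2\le n-4$. Invariant holomorphic differentials descend to $X_H$. So Proposition \ref{tree} and Lemma \ref{crit} give
\begin{equation}\label{key}
c(V_0w\,dt)\ne0\ \text{ for } 0\ne w\in W^H,\qquad\text{and}\qquad\dim W^H\le d\le n/2-1.
\end{equation}
We obtain a contradiction in each case. By a \emph{free orbit} we mean an orbit counted in Proposition \ref{tree}(b). We take the $n$-cycle to be rotation of $\Z/n$.

\case{intransitive subgroups $S_j\times S_{n-j}$}
The set $\{1,\dots,j\}$ lies in a free orbit. If $j\ge2$, then $\{1,\dots,j-1,j+1\}$ lies in another. So $W^H\ne0$, and $\dim W^H\ge2$ if $j\ge2$. Put
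\begin{equation}\label{u}
u=(x_1-t)+\dots+(x_j-t).
\end{equation}
This function has weight $1$, and by (\ref{lin}) it generates the function field of $X_H$ over $K(t)$. Shrinking $\Sigma$ before applying Lemma \ref{move}, we may assume that $e=[K(u(P)):K]$ is the same for all $P\in\Sigma$.

Suppose $e\ge2$. The monomials $u^at^b$ with $0\le a<e$ and $0\le b<d/e$ give a basis of $K(P)$, so their span $V$ interpolates. Their weight is at most $e-1+2(d/e-1)\le d-1$. Take $0\ne w\in W^H$. Since $d-1+\max(d-1,2)\le n-4$, the space $U_V$ contains the products of $w\,dt$ with $1,u,\dots,u^{d-1},t$. By Lemma \ref{crit} these are dependent, so $t$ is a polynomial in $u$. Comparing poles, this polynomial is quadratic. But $u$ has degree $\binom nj>2$ over $\C(t)$.

Suppose $e=1$. Then $u$ takes a single value on each divisor of $\Sigma$, and hence on each divisor of $S$. So the $u(P_i(z))$ all equal one non-constant function $u(z)$. If $w\in W^H$ and $2i+1\le n-4$, then $c(ut^iw\,dt)=u(z)\,c(t^iw\,dt)$, which forces $c(t^iw\,dt)=0$. This applies to all $i\le d-2$, and also to $i=d-1$ unless $n=2d+2$. By (\ref{key}) we must have $n=2d+2$ and $\dim W^H=1$, so $j=1$. Now $u$ has degree $n/2=d+1$ on $X_H$, by Lemma \ref{local}(b). So the fiber of $u$ through $P\in\Sigma$ consists of $P$ and a $K$-rational point, and $X_H(K)$ is infinite. But $w\,dt$ and $tw\,dt$ show that $X_H$ has genus at least $2$, contradicting Faltings' theorem.

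\case{imprimitive subgroups $S_a\wr S_b$}
The cosets are the partitions of $\Z/n$ into $b$ blocks of size $a$. First let $b\ge3$. Partitions in which $\{1,\dots,a\}$ is a block, and no other block is an interval, lie in distinct free orbits. Cut the remaining points into $a$ intervals of length $b-1$, and take the other blocks to be transversals of these. For $a\ge3$ no transversal is an interval, and we get $(b-1)!^{a-1}\ge(a-1)(b-1)>n/2-1$ free orbits. For $a=2$ we have $b\ge4$, exactly one transversal is an interval, and we get $(b-1)!-(b-2)!\ge b$ free orbits. Both counts contradict (\ref{key}).

Let $b=2$. A rotation of prime order $p$ fixes at most $2^{n/p}$ partitions. So at least $\frac12\binom n{n/2}-2^{n/2+1}$ partitions lie in free orbits. For $n\ge10$ this is at least $n^2/2$, contradicting (\ref{key}).

For $n=8$ and $b=2$ there are $(35-11)/8=3$ free orbits, so $d=3$. Put $q=(x_1+\dots+x_4-x_5-\dots-x_8)^2$. The space $V=\langle1,t,q\rangle$ has weight at most $2$, and has dimension $3$ by (\ref{lin}). Since $U_V\supset(W^H+tW^H)\,dt$ has dimension greater than $3$, the space $V$ does not interpolate. So for each $z$ some non-zero $f_z\in V$ vanishes at all the $P_i(z)$. The $f_z$ are not all proportional, because some $P_i$ is non-constant. They lie in the radical of each of the symmetric forms $B_w(f,f')=c(ff'w\,dt)$ on $V$, where $w\in W^H$. Hence these forms span a space of dimension at most $1$, and $B_w=0$ for some $w\ne0$. This contradicts (\ref{key}).

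\case{primitive subgroups}
Put $N=[S_n:H]$. We use the tables of groups of small degree in \cite[App.~B]{dm} and \cite{bm}.

Let $n\ge10$. By Proposition \ref{frey} there is a non-constant function $f$ on $X_H$ of degree at most $n-2$. This is less than $N$, so $f\notin\C(t)$. Thus $f\ne f\circ\sigma$ on $X$ for some transposition $\sigma$. These two maps agree at the $(n-2)!$ fixed points of $\sigma$ above $-2$. Hence $(n-2)!\le2(n-2)\#H$, that is,
$$N\le2n(n-1)(n-2).$$
For $n\ge13$ this contradicts Bochert's bound $N\ge[(n+1)/2]!$ \cite[Thm.~3.3B]{dm}. For $n=10,11,12$ the tables give $N\ge2520,5040,5040$, again a contradiction.

For smaller $n$, recall that the number of cosets fixed by $\sigma$ is the order of its centralizer times the proportion of $H$ conjugate to $\sigma$. For $n=7$ we have $N\ge30$, so there are at least $(30-7)/7$ free orbits. For $n=9$ we have $N\ge240$, and there are at least $(240-162)/9$. For $n=8$ we may take $H$ to be $PGL_2(\F_7)$ or $AGL_3(\F_2)$. The first has $21$ involutions without fixed points, and so gives $(120-24)/8$ free orbits. All three counts contradict (\ref{key}).

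Finally let $H=AGL_3(\F_2)\subset A_8$, so $N=30$. It has $42,49,224,252,384$ elements of cycle types $2^2,2^4,3^2,4^2,7$, and none of the other types of non-trivial inertia elements. So $X_H$ has $15,10,9,6,7,6,7,22$ points above $-2,\dots,-8,\infty$, and its genus is $50$. It covers $X_{A_8}$ with degree $15$, and $X_{A_8}$ has genus $1$ by (\ref{disc}). For a general effective divisor $D$ of degree $d\le3$ on $X_{A_8}$, the pull-back $V$ of $H^0(\oo(D))$ interpolates. But $\dim U_V\ge50-15d>d$, contradicting Lemma \ref{crit}.
\end{proof}

\section{The discriminant curve}\label{sec:disc}

Put $r=[n/2]$. By (\ref{disc}), the curve $X_{A_n}$ has an equation $v^2=c_n\prod_{i=1}^r(t+2i)$ with $c_n\in\Q^\times$. Its genus is $g=[(n-2)/4]$. Over $\overline\Q$ it is isomorphic to
\begin{equation}\label{es}
v^2=(s-1)(s-2)\cdots(s-r).
\end{equation}
In this section $J$ is the Jacobian of (\ref{es}).

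\subsection{Good points and abelian subvarieties}

\begin{prop}\label{hyp}
If $X_{A_n}$ has infinitely many good points of degree $d<g$, then $J_{\overline\Q}$ has an abelian subvariety of dimension $a\ge1$ with $2d\ge g+2a-1$.
\end{prop}

The consequence $2d\ge g+1$ is a case of Vojta's theorem \cite{vojta}.

\begin{proof}
Let $\Sigma$ be the set of these points, take $S$ and $A$ as in Lemma \ref{move}, and put $a=\dim A$. Consider the dense set of $Z\in\Sigma\cap S$ at which $S$ is smooth and maps submersively to the translate of $A$. The holomorphic differentials are the $R(t)\,dt/v$ with $\deg R<g$. The points of $Z$ impose independent conditions on them. So the Abel--Jacobi map is an immersion at $Z$, and $a=\dim S\ge1$.

Let $M$ be the span of the minimal polynomials of the numbers $t(Z)$. These polynomials have degree $d$ and no common zero. The map $\Sym^dX_{A_n}\to\Sym^d\po$ is finite, so $\dim M\ge a+1$. The kernel of the surjection $M\otimes\oo_{\po}\to\oo_{\po}(d)$ is therefore a sum of at least $a$ line bundles $\oo(-b_j)$, with $b_j\ge1$ and $\sum b_j=d$.

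Put $i=g-1-d$. A differential vanishing on some $Z$ annihilates the tangent space of $A$. So the image of $M\otimes H^0(\oo(i))$ in $H^0(\oo(g-1))$ has codimension at least $a$. This codimension is $\sum_jh^1(\oo(i-b_j))$. At least one term is positive, so
$$a\le\sum_j\max(b_j-1-i,0)\le\sum_j(b_j-1)-i\le d-a-i.\qedhere$$
\end{proof}

\subsection{A computation modulo $2$}
For the rest of this section $r$ is sufficiently large and $\lambda=r/100$. The notation $p\approx y$ means that $p$ is a prime with $p=y+o(r)$. Such primes are supplied by the prime number theorem. Call a prime $p$ \emph{admissible} if $r/2-2\lambda<p<r$ and $p\ne r/2$. For such $p$ define a symmetric operator on $\F_2^r$ by
$$\Delta_pe_i=\sum_{j\ne i,\ j\equiv i\ (p)}(e_i+e_j).$$
Thus $\Delta_pe_i$ is $0$, $e_i+e_j$ or $e_j+e_l$, according as the residue class of $i$ in $[1,r]$ is $\{i\}$, $\{i,j\}$ or $\{i,j,l\}$. It commutes with the reflection $i\mapsto r+1-i$. If $p>r/2$, then $\tau_p=1+\Delta_p$ is the permutation exchanging $i$ and $i+p$ for all $i\le r-p$. The \emph{depth} of a non-zero vector is the largest value of $\min(i,r+1-i)$ on its support.

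\begin{lem}\label{mod2}
Let $M\subset\F_2^r$ be a subspace.

{\rm(a)} If $M$ is stable under all the $\Delta_p$ and contains a non-constant vector, then $\Delta_pM\ne0$ for some $p>r-\lambda$.

{\rm(b)} Suppose $M$ contains a non-zero vector of depth at most $\lambda$. If $M$ is stable under the $\Delta_p$ with $p>r/2$, then $\dim M\ge0.22\,r$. If it is stable under all the $\Delta_p$, then $\dim M\ge0.44\,r$.
\end{lem}

\begin{proof}
(a) Suppose not. Let $p<p+h$ be the first two primes exceeding $r-\lambda$, so $h=o(r)$. Call $i\in[1,r-h]$ \emph{flat} if $y_i=y_{i+h}$ for all $y\in M$. For $i\le0.9\lambda$ we have $y_i=y_{i+p+h}=y_{i+h}$, so these $i$ are flat. If $q>r/2$ is prime and $i+q\le r-h$, then applying $\tau_q$ shows that $i$ is flat if and only if $i+q$ is. It follows first that all $i\ge r/2+0.1\lambda$ are flat, and then that all $i\le r/2-0.1\lambda$ are. For the remaining $i$ take $q\approx r/2-\lambda$. Then $(\Delta_qy)_{i-q}=y_i+y_{i+q}$, and likewise with $i+h$ in place of $i$. Since $i-q$ and $i+q$ are flat, so is $i$.

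Thus every $y\in M$ has period $h$. Also $y_i=y_{i+p}$ for $1\le i\le h$, and $p$ is prime to $h$. So $y$ is constant, a contradiction.

(b) Let $y\in M$ be any non-zero vector of depth at most $5\lambda$. For an integer $s$ in $I=[0,r/2-6\lambda]$, let $y[s]$ be obtained by moving the left half of the support by $s$ and the right half by $-s$. If $p,q$ are primes in $(r/2,r/2+\lambda)$ and $s,s+p-q\in I$, then
$$\tau_q\tau_p\,y[s]=y[s+p-q].$$
The greatest common divisor $D$ of these differences $p-q$ is $O(\log r)$, by the prime number theorem. By the Siegel--Walfisz theorem the primes in question meet every invertible class modulo $D$, so $D=2$. Hence every even $s\in I$ is a sum of such differences. We can order the terms so that the partial sums stay in $I$: while both signs remain, add a positive term when in the lower half of $I$ and a negative term otherwise. Thus $y[s]\in M$ for all even $s\in I$. These vectors have distinct depths, so $\dim M\ge r/4-3\lambda=0.22\,r$.

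Now let $y$ have depth at most $\lambda$, and take $p\approx r/2-\lambda$ and $q\approx r-5\lambda$. For $i\le\lambda$,
$$\Delta_q\Delta_pe_i=\Delta_q(e_{i+p}+e_{i+2p})=e_{i+2p}+e_{i+2p-q}.$$
The first term has depth at most $r-2p$, which is less than $2p-q$. Using the reflection, we see that the depth of $y'=\Delta_q\Delta_py$ exceeds that of $y$ by exactly the odd number $2p-q$, and is at most $5\lambda$. The vectors $y[s]$ and $y'[s]$, for even $s\in I$, then have distinct depths. This gives the second bound.
\end{proof}

\subsection{The factors of the Jacobian}
The Galois action on $2$-power torsion and the inertia at nodal fibers are familiar tools for hyperelliptic Jacobians; see \cite{zarhin}, \cite{hall}, \cite{yelton}. Here $J[2]$ is rational, and the information comes from $J[4]$.

\begin{thm}\label{jac}
If $n$ is sufficiently large, every non-zero abelian subvariety $A$ of $J_{\overline\Q}$ satisfies $2\dim A\ge d_n$.
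\end{thm}

\begin{proof}
The group $J[2]$ is the space of vectors of even weight in $\F_2^r$, taken modulo the constant vectors if $r$ is even. The difference of the Weierstrass points above $a$ and $b$ is $e_a+e_b$, and the Weil pairing is the dot product. Let $M_A$ be the space of even vectors representing elements of $A[2]$, so that $\dim M_A\le2\dim A+1$. Write $T$ for the $2$-adic Tate module and $V=T\otimes\Q_2$. For admissible $p$, choose $\sigma_p$ in an inertia group at $p$ with $\sigma_p\sqrt p=-\sqrt p$. Then $\nu_p=(\sigma_p-1)/2$ acts on $TJ$, and hence on $J[2]$.

\step{I}
We show that $\nu_p-\Delta_p$ is a scalar on $J[2]$. Let $D,D'$ be disjoint rational divisors whose classes lie in $J[2]$, and let $\mathrm{div}f=2D'$. The Weil pairing of $\nu_p[D]$ with $[D']$ is $\sigma_p\sqrt{f(D)}/\sqrt{f(D)}$ \cite[Thm.~2.3]{schaefer}. So if $y$ represents $\nu_p(e_a+e_b)$ and $i,j\notin\{a,b\}$, then modulo $2$
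$$y_i+y_j=\ord_p\frac{(a-i)(b-j)}{(b-i)(a-j)},\qquad\text{and}\qquad y_i=\ord_p\frac{a-i}{b-i}\ \text{ if $r$ is odd.}$$
The vector $\Delta_p(e_a+e_b)$ satisfies the same equations. They determine a class in $J[2]$ up to a multiple of $e_a+e_b$. So each $e_a+e_b$ is an eigenvector of $\nu_p-\Delta_p$. The relations $(e_a+e_b)+(e_b+e_i)=e_a+e_i$ show that the eigenvalues agree.

In particular, if $\sigma_pA=A$ then $M_A$ is stable under $\Delta_p$.

\step{II}
We claim that for simple $A$,
\begin{equation}\label{stable}
\dim A>r-2p\quad\Longrightarrow\quad\sigma_pA=A.
\end{equation}
The reduction of (\ref{es}) modulo $p$ is geometrically irreducible. It has a node for each residue class of size $2$, and a cusp for each of the $\max(r-2p,0)$ classes of size $3$. We use the vanishing cycle sequence \cite[XIII, XV]{sga}. Inertia acts trivially on $H^1$ of the special fiber. The quotient of $H^1$ of the generic fiber by this subspace has one dimension for each node, with trivial action, and two dimensions for each cusp. So the generalized $1$-eigenspace $U$ of $\sigma_p$ on $VJ$ has codimension at most $2\max(r-2p,0)$.

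Under the hypothesis of (\ref{stable}) we get $U\cap VA\ne0$. This space is stable under a positive power of $\sigma_p$, since $A$ is defined over a number field. As $\sigma_p$ is unipotent on $U$, it is stable under $\sigma_p$ itself. So $A\cap\sigma_pA$ is infinite, and (\ref{stable}) follows.

For $p>r/2$ the same sequence shows that $\nu_p$ is nilpotent of rank at most $r-p$. By Step I its reduction modulo $2$ is then $\Delta_p$, which has rank $r-p$ on $J[2]$. Hence $\nu_pTJ$ is saturated in $TJ$.

\step{III}
Let $A$ be simple, and let $B$ be the sum of its Galois conjugates. By Lemma \ref{mod2}(a) applied to $M_B$, we have $\nu_pVB\ne0$ for some $p>r-\lambda$. Replacing $A$ by a conjugate, we may assume that $\nu_pVA\ne0$. By (\ref{stable}) this space lies in $VA$. A primitive vector of $TJ$ inside it lies in both $TA$ and $\nu_pTJ$. Its reduction gives a non-zero vector $y\in M_A$ of depth at most $\lambda$.

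By (\ref{stable}) for $p>r/2$ and Lemma \ref{mod2}(b), we get $2\dim A\ge0.22\,r-1$. Now (\ref{stable}) applies to every admissible $p$, because $r-2p<0.04\,r$. So $2\dim A\ge0.44\,r-1$. Since $2g<r$, the variety $J_{\overline\Q}$ has at most two simple factors, counted with multiplicity.

If $r$ is even, the right side of (\ref{es}) is a polynomial $h(z)$ in $z=(s-\frac{r+1}2)^2$. Then $J$ is isogenous to the product of the Jacobians of $v^2=h(z)$ and $v^2=zh(z)$, which must be simple. The smaller dimension is $[g/2]$, and $2[g/2]=d_n$.

If $r$ is odd, then $d_n=g$. Suppose $2\dim A<g$. Then $A$ is the only abelian subvariety of its dimension. So it is stable under $\iota:(s,v)\mapsto(r+1-s,\sqrt{-1}\,v)$, which satisfies $\iota^2=-1$ on $J$. Thus $TA$ is free over $\Z_2[\sqrt{-1}]$, and the $\iota$-fixed part of $A[2]=M_A$ has dimension $\dim A$. As $\iota$ acts by the reflection, this part is stable under all the $\Delta_p$. It contains a non-zero vector of depth at most $\lambda$, namely $y$ or $y+\iota y$. So $\dim A\ge0.44\,r>g/2$, a contradiction.
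\end{proof}

\section{A gonality estimate}\label{sec:gon}

For $1\le m\le n$ let $Y_m=X/S_{n-m}$ be the curve of ordered $m$-tuples of roots. In this section and the next, all implied constants are absolute.

\begin{thm}\label{gon}
We have $\displaystyle\gon Y_m\gg\frac1{\log(2m)}\cdot\frac{n!}{(n-m)!}$.
\end{thm}

We bound the degree of a map by its Dirichlet energy, following Hersch \cite{hersch} and Li and Yau \cite{ly}. That method was applied to modular curves in \cite{abr} and to expanding families of covers in \cite{ehk}. The new point is that the nested cycles of Lemma \ref{local}(c) give an estimate independent of $n$.

\subsection{Averaging operators}
Let $\Omega$ be the set of injections $\kappa:\{1,\dots,m\}\to\{1,\dots,n\}$, with the uniform probability measure. The group $S_n$ acts unitarily on $\mathcal H=L^2(\Omega,\C^3)$. Let $S_k$ be the subgroup permuting $\{1,\dots,k\}$. Write $\Pi_k$ for averaging over $S_k$, and $\Pi_{i,k}$ for averaging over the stabilizer of $i$ in $S_k$. For $k\ge2$ and $i\le k$ define orthogonal projections
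$$Q_k=\Pi_{k-1}-\Pi_k,\qquad R_{i,k}=\Pi_{i,k}-\Pi_k.$$
The $Q_k$ are mutually orthogonal, with sum $1-\Pi_n$.

The only irreducible representation of $S_k$ not killed by $R_{i,k}$ is the standard one, of dimension $k-1$, and there $R_{i,k}$ has rank $1$. It follows that $R_{i,k}$ kills every vector fixed by a $k$-cycle of $S_k$. Also $\sum_iR_{i,k}$ is central in $\C[S_k]$, so taking traces gives
\begin{equation}\label{bessel}
\sum_{i=1}^k\|R_{i,k}v\|^2\le\frac k{k-1}\|v\|^2\le2\|v\|^2.
\end{equation}

\begin{lem}\label{compare}
Suppose $|v|\le1$ on $\Omega$, and let $2\le i\le k\le n$. Then $\|Q_iv\|^2\le4m/n$. If $\eta:=m(k-i)/(k-1)\le1$, then
$$\|Q_iv\|^2\le2\|R_{i,k}v\|^2+64\eta m/n.$$
\end{lem}

\begin{proof}
Put $\xi_j=\kappa^{-1}(j)$, with $\xi_j=0$ if $j$ is not a value of $\kappa$. So $\xi_j\ne0$ with probability $m/n$. The operator $\Pi_i$ is conditional expectation given $(\xi_j)_{j>i}$, and $\Pi_{i,k}$ is conditional expectation given $\xi_i$ and $(\xi_j)_{j>k}$. Suppose $h$ depends only on $(\xi_j)_{j\ge i}$, and $|h|\le M$ with $M$ depending only on $(\xi_j)_{j>i}$. On each $S_i$-orbit, compare $h$ with its value where $\xi_i=0$, or with $0$ if there is no such point. This gives
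\begin{equation}\label{var}
\|(1-\Pi_i)h\|^2\le4\,\mathbf E\bigl(M^2\,1_{\xi_i\ne0}\bigr).
\end{equation}
The first claim is the case $h=\Pi_{i-1}v$, $M=1$.

Now take $h=\Pi_{i-1}v-\Pi_{i,k}v$. Let $\mathcal B$ be the event that $\xi_j\ne0$ for some $i<j\le k$. Its probability given $\xi_i$ and $(\xi_j)_{j>k}$ is at most $\eta$. So we may take $M=2$ on $\mathcal B$ and $M=2\eta$ off $\mathcal B$. The right side of (\ref{var}) is then at most $32\eta m/n$. Finally, $Q_iv=(1-\Pi_i)(R_{i,k}v+h)$.
\end{proof}

\subsection{Energy estimates}
Let $f:Y_m\to\po(\C)$ be non-constant and holomorphic. Identify the target with the unit sphere in $\mathbf R^3$. Then
$$E:=\frac1{\#\Omega}\int_{Y_m}|\nabla f|^2=\frac{8\pi\deg f}{\#\Omega}.$$
Let $E_k$ be the part of $E$ coming from above the disc $|t+k|<1/2$, so that $\sum E_k\le E$.

Above the upper half plane, $Y_m$ has the sheets $(\rho_{\kappa(1)}(t),\dots,\rho_{\kappa(m)}(t))$ for $\kappa\in\Omega$. The values of $f$ on these sheets form a vector $\phi(t)\in\mathcal H$. Extend $\phi$ continuously to $\C$ by $\phi(\bar t)=\phi(t)$. Then $\int_\C\|\nabla\phi\|^2\le2E$. Let $\mu_k$ and $\mu_\infty$ be the uniform probability measures on the circles $|t+k|=1/2$ and $|t|=2n$, and put
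$$v_k=\int\phi\,d\mu_k,\qquad v_\infty=\int\phi\,d\mu_\infty.$$
These vectors are bounded by $1$ on $\Omega$. We use Dirichlet's principle in the following form: a function $\psi$ on a disc, with Fourier coefficients $\psi_j$ on the boundary, satisfies
\begin{equation}\label{dir}
2\pi\sum_j|j|\,\|\psi_j\|^2\le\int\|\nabla\psi\|^2.
\end{equation}
Fix an integer $1\le\ell\le n$, and put $\Lambda=1+\log(n/\ell)$.

\begin{lem}\label{inner}
If $2\le k\le n$ and $I\subset\{1,\dots,k\}$ has at most $\ell$ elements, then
$$\sum_{i\in I}\|R_{i,k}v_k\|^2\ll\ell\Lambda E_k.$$
\end{lem}

\begin{proof}
Put $t=-k+z^k/2$, and continue the roots analytically from the sector $0<\arg z<\pi/k$ to the closed unit disc. The values of $f$ give an $\mathcal H$-valued function $\psi(z)$ of energy $kE_k$. By Lemma \ref{local},
$$\psi(e^{2\pi\sqrt{-1}/k}z)=\gamma\psi(z)$$
for a $k$-cycle $\gamma\in S_k$. So each $\psi_j$ is an eigenvector of $\gamma$, and $\psi_0$ is fixed. The vector $v_k$ is the mean of $\psi$ over the boundary arc $0<\arg z<\pi/k$. Write $v_k=\psi_0+v'+v''$, where $v'$ comes from the frequencies $0<|j|\le k/\ell$ and $v''$ from the frequencies $|j|>k/\ell$.

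We have $R_{i,k}\psi_0=0$. Conjugation by $\gamma$ permutes the $R_{i,k}$ transitively, so $\|R_{i,k}\psi_j\|$ does not depend on $i$. By (\ref{bessel}) its square is at most $2\|\psi_j\|^2/k$. Cauchy--Schwarz and (\ref{dir}) give
$$\|R_{i,k}v'\|^2\le\frac2k\Bigl(\sum_{0<|j|\le k/\ell}\frac1{|j|}\Bigr)\sum_j|j|\,\|\psi_j\|^2\ll\Lambda E_k.$$
The norm of the high-frequency part of $\psi$ has period $2\pi/k$ on the circle. Hence
$$\|v''\|^2\le2\sum_{|j|>k/\ell}\|\psi_j\|^2\ll\ell E_k.$$
Applying (\ref{bessel}) to $v''$ finishes the proof.
\end{proof}

\begin{lem}\label{outer}
For $2\le i\le n-\ell+1$,
$$\|Q_iv_\infty\|^2\ll\Lambda\int_\C\|\nabla Q_i\phi\|^2+\frac1\ell\sum_{k=i}^{i+\ell-1}\|Q_iv_k\|^2.$$
\end{lem}

\begin{proof}
The signed measure $\mu=\ell^{-1}\sum_{k=i}^{i+\ell-1}\mu_k-\mu_\infty$ has total mass $0$. By the mean value property, its logarithmic potential $U$ satisfies
$$\frac1{2\pi}\int_\C|\nabla U|^2=\frac1{\ell^2}\sum_{k,k'}\log\frac{2n}{\max(|k-k'|,1/2)}\ll\Lambda.$$
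Green's formula gives $\int Q_i\phi\,d\mu=\frac1{2\pi}\int_\C\nabla Q_i\phi\cdot\nabla U$. There is no term at infinity, since $\phi$ is bounded and $\nabla U$ decays like $|t|^{-2}$. Now apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gon}]
By Hersch's lemma \cite{hersch}, \cite{ly}, a probability measure without atoms on the sphere can be moved by a conformal automorphism so that its center of mass is $0$. Apply this to the distribution of the values of $\phi$ under $\mu_\infty$ and the measure on $\Omega$. We may thus assume that $\Pi_nv_\infty=0$. Since $\|\phi\|=1$, the inequality (\ref{dir}) gives
\begin{equation}\label{top}
1=\|v_\infty\|^2+\int\|\phi-v_\infty\|^2d\mu_\infty\le\sum_{i=2}^n\|Q_iv_\infty\|^2+E.
\end{equation}

Let $0<\eps<1$ and take $\ell=\lceil\eps^2n/m^3\rceil$. Let $I$ be the set of integers $i$ with $1+\eps n/m\le i\le n-\ell+1$. At most $2\eps n/m$ indices in (\ref{top}) lie outside $I$. By Lemma \ref{compare} they contribute at most $8\eps$. For $i\in I$ and $i\le k<i+\ell$ we have $\eta\le\eps/m$ in Lemma \ref{compare}. Sum Lemma \ref{outer} over $I$ and use the orthogonality of the $Q_i$. Lemmas \ref{compare} and \ref{inner} then give
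$$\sum_{i\in I}\|Q_iv_\infty\|^2\ll\Lambda E+\frac1\ell\sum_{i\in I}\sum_{k=i}^{i+\ell-1}\Bigl(\|R_{i,k}v_k\|^2+\frac\eps n\Bigr)\ll\Lambda E+\eps.$$
So $1\ll\Lambda E+\eps$, with a constant independent of $\eps$. Taking $\eps$ to be a small absolute constant, we get $\Lambda E\gg1$. Since $\Lambda\le1+\log(m^3/\eps^2)\ll\log(2m)$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\step{I}
There are finitely many subgroups $H$ and finitely many degrees up to $d$. So (a) follows from Proposition \ref{max}.

\step{II}
Under either hypothesis of (b), part (a) applies and $d<g=[(n-2)/4]$. Suppose $G_\alpha=A_n$ infinitely often. Proposition \ref{hyp} gives $2d\ge g+2a-1$ with $a\ge1$. If $n\ge8d+2$, then $g\ge2d$, a contradiction. If $n$ is large, Theorem \ref{jac} gives $2d\ge g+d_n-1\ge2d_n-1$, so $d\ge d_n$. This proves (b).

\step{III}
Let $H\subset S_n$ have index $N$. We claim that $H$ contains a conjugate of $A_{n-m}$ for some $1\le m\ll\log(2N)$. If $n\ge10$ and $N<\frac12\binom n{[n/2]}$, then by \cite[Thm.~5.2B]{dm} we have, up to conjugacy, $A_{n-m}\subset H\subset S_m\times S_{n-m}$ with $0\le m<n/2$. Here $N\ge\binom nm\ge2^m$, and we may replace $m=0$ by $1$. In the remaining cases $n\ll\log(2N)$, and we take $m=n$.

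The curve $X/A_{n-m}$ covers both $Y_m$ and $X_H$. A curve has gonality at least that of any curve it covers. Therefore
$$\gon Y_m\le[H:A_{n-m}]\gon X_H\le\frac{2\,n!}{N(n-m)!}\gon X_H,$$
and Theorem \ref{gon} gives $\gon X_H\gg N/\log\log(16N)$. If $G_\alpha$ is conjugate to $H$ infinitely often, then $\gon X_H\le2d$ by Proposition \ref{frey}. Hence $N\ll d\log\log(16d)$. For $H=S_j\times S_{n-j}$ we can take $m=j$, which gives $\gon X_H\gg\binom nj/\log(2j)$ and the assertion about factors. This proves (c). \qed

\medskip
We end with the examples promised in the introduction.

\begin{prop}\label{sharp}
{\rm(a)} For every $K$ and $1\le j<n$, there are infinitely many $\alpha$ of degree at most $\frac12\binom nj$ over $K$ such that $L_n^{(\alpha)}(x)$ has a factor of degree $j$ over $K(\alpha)$.

{\rm(b)} For $n\ge10$ and suitable $K$, there are infinitely many $\alpha$ of degree at most $d_n$ over $K$ with $G_\alpha\subset A_n$.
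\end{prop}

\begin{proof}
(a) Let $H=S_j\times S_{n-j}$. The function $u$ of (\ref{u}) has weight $1$ and $t$ has weight $2$, so $u$ has degree at most $\frac12\binom nj$ on $X_H$. Together $u$ and $t$ generate the function field. Hence all but finitely many of the points $P$ with $u(P)\in\Q$ are good, and $\alpha=t(P)$ is as required.

(b) Let $v^2=h(z)$ be a curve over $\Q$ of genus $g'\ge1$, where $h$ is separable and has a rational root, corresponding to a point $P_0$. Choose $K$ so that the Jacobian has infinitely many $K$-points. Each of them is uniquely $[Z-(\deg Z)P_0]$, where $Z$ is effective of degree at most $g'$ and contains neither $P_0$ nor a fiber of $z$. By uniqueness $Z$ is defined over $K$. Since $Z$ contains no fiber, each closed point $P$ of $Z$ has $K(P)=K(z(P))$. So there are infinitely many $\beta$ of degree at most $g'$ over $K$ for which $h(\beta)$ is a square in $K(\beta)$.

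If $n\not\equiv0,1\pmod8$, apply this to $v^2=c_n\prod_{i=1}^r(t+2i)$. Otherwise the right side is $h(z)$ with $z=(t+r+1)^2$, and $v^2=h(z)$ has genus $d_n/2$. Apply the argument to this curve and take $\alpha=\sqrt\beta-r-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abr} D. Abramovich, A linear lower bound on the gonality of modular curves. \emph{Internat. Math. Res. Notices} (1996), 1005--1011.

\bibitem{ah} D. Abramovich and J. Harris, Abelian varieties and curves in $W_d(C)$. \emph{Compositio Math.} 78 (1991), 227--238.

\bibitem{arnold} V. I. Arnold, The cohomology ring of the colored braid group. \emph{Math. Notes} 5 (1969), 138--140.

\bibitem{bm} G. Butler and J. McKay, The transitive groups of degree up to eleven. \emph{Comm. Algebra} 11 (1983), 863--911.

\bibitem{chs} J. Cullinan, F. Hajir and E. Sell, Algebraic properties of a family of Jacobi polynomials. \emph{J. Th\'eor. Nombres Bordeaux} 21 (2009), 97--108.

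\bibitem{sga} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 II). Lecture Notes in Math. 340, Springer, 1973.

\bibitem{dm} J. D. Dixon and B. Mortimer, \emph{Permutation groups}. Springer, 1996.

\bibitem{ehk} J. Ellenberg, C. Hall and E. Kowalski, Expander graphs, gonality, and variation of Galois representations. \emph{Duke Math. J.} 161 (2012), 1233--1275.

\bibitem{faltings} G. Faltings, The general case of S. Lang's conjecture. \emph{Barsotti Symposium in Algebraic Geometry}, Academic Press, 1994, 175--182.

\bibitem{fl} M. Filaseta and T.-Y. Lam, On the irreducibility of the generalized Laguerre polynomials. \emph{Acta Arith.} 105 (2002), 177--182.

\bibitem{frey} G. Frey, Curves with infinitely many points of fixed degree. \emph{Israel J. Math.} 85 (1994), 79--83.

\bibitem{hw} F. Hajir and S. Wong, Specializations of one-parameter families of polynomials. \emph{Ann. Inst. Fourier} 56 (2006), 1127--1163; arXiv:math/0405139.

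\bibitem{hall} C. Hall, An open-image theorem for a general class of abelian varieties. \emph{Bull. London Math. Soc.} 43 (2011), 703--711.

\bibitem{hersch} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes. \emph{C. R. Acad. Sci. Paris} 270 (1970), A1645--A1648.

\bibitem{kn} B. Kadets and D. Neftin, Hilbert irreducibility for algebraic points. arXiv:2606.10584.

\bibitem{ls} G. I. Lehrer and L. Solomon, On the action of the symmetric group on the cohomology of the complement of its reflecting hyperplanes. \emph{J. Algebra} 104 (1986), 410--424.

\bibitem{ly} P. Li and S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces. \emph{Invent. Math.} 69 (1982), 269--291.

\bibitem{mn} T. Monderer and D. Neftin, Symmetric Galois groups under specialization. arXiv:2003.11324.

\bibitem{schaefer} E. F. Schaefer, Computing a Selmer group of a Jacobian using functions on the curve. \emph{Math. Ann.} 310 (1998), 447--471.

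\bibitem{schur} I. Schur, Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome. \emph{J. Reine Angew. Math.} 165 (1931), 52--58.

\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed. Amer. Math. Soc., 1975.

\bibitem{var} A. Varchenko, Critical points of the product of powers of linear functions and families of bases of singular vectors. \emph{Compositio Math.} 97 (1995), 385--401.

\bibitem{vojta} P. Vojta, A generalization of theorems of Faltings and Thue--Siegel--Roth--Wirsing. \emph{J. Amer. Math. Soc.} 5 (1992), 763--804.

\bibitem{yelton} J. Yelton, Images of $2$-adic representations associated to hyperelliptic Jacobians. \emph{J. Number Theory} 151 (2015), 7--17.

\bibitem{zarhin} Yu. G. Zarhin, Hyperelliptic Jacobians without complex multiplication. \emph{Math. Res. Lett.} 7 (2000), 123--132.

\end{thebibliography}

\end{document}
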